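\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\es}[2]{[#1{\shortrightarrow}#2]}             % explicit substitution
\newcommand{\sub}[2]{\{#1{\shortrightarrow}#2\}}          % ordinary substitution
\newcommand{\vsub}[2]{\{\!\{#1{\shortrightarrow}#2\}\!\}} % vanilla substitution
\newcommand{\pl}[1]{\langle #1\rangle}                    % plugging
\newcommand{\hole}{\pl{\cdot}}
\newcommand{\tr}[1]{\overline{#1}}                        % VSC to vanilla
\newcommand{\sem}[1]{\llbracket #1\rrbracket}             % interpretation
\newcommand{\imp}{\Rightarrow}
\newcommand{\dB}{\mathtt{dB}}
\newcommand{\vs}{\mathtt{vs}}
\newcommand{\VSC}{\mathtt{VSC}}
\newcommand{\cut}{\mathtt{cut}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\wt}{\mathsf{wt}}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}

\begin{document}
\title{Vanilla Cut Elimination Decreases\\ a Natural Number}
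\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{(Short Proofs of Simulation and Strong Normalization)}
\titlerunning{Vanilla Cut Elimination Decreases a Natural Number}
\institute{}
\maketitle

\begin{abstract}
Accattoli's vanilla $\lambda$-calculus reads the plain sequent calculus for
minimal intuitionistic logic as a call-by-value language. He proved that it and
the value substitution calculus simulate each other, preserving termination, and
that its typable terms are strongly normalizing. The last result takes a long
bi-orthogonal reducibility argument, supported by a rewriting theory of its own.

This paper gives short, self-contained proofs of the same statements. Both
simulations come from one lemma comparing two notions of substitution. Strong
normalization comes from a four-clause interpretation in the style of Gandy,
which assigns to every typed term a natural number that drops at each cut
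elimination step.
\end{abstract}

\section{Introduction}
Gentzen's sequent calculus has two rules that act on the hypotheses of a proof,
namely cut and the left rule for implication. Accattoli \cite{vanilla} showed
that giving each of them its own term constructor leads to a call-by-value
language, the \emph{vanilla $\lambda$-calculus}. It has a single rewriting rule,
and its normal forms are the cut-free terms.

Two results support this reading. The first, which he presents as central, is a
pair of termination-preserving simulations between the vanilla
$\lambda$-calculus and Accattoli and Paolini's \emph{value substitution calculus}
(VSC) \cite{vsc}. The second is the strong normalization (SN) of typable terms.
It is the one theorem in the body of his paper and by far the harder result: its
proof occupies three appendices \cite[App.~D--F]{vanilla}.

\paragraph{Vanilla Terms as a Fragment.}
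The translation of vanilla terms into the VSC is injective, so the two calculi
can share one syntax. Vanilla substitution then differs from ordinary
substitution in exactly one clause. In one direction of the simulation, that
clause is a $\beta$-step at a distance. In the other direction, substituting into
a translated term never triggers it.

\paragraph{Counting Instead of Reducibility.}
For SN, we interpret a term as a pair of a \emph{cost} and a monotone functional.
The two left rules are interpreted by one sequencing operation, which adds up
costs and charges one more unit. A cut elimination step does three things, and
only the last one affects the interpretation:
\begin{enumerate}
\item It moves a list of left rules out of the cut. This is the associativity of
sequencing.
\item It substitutes a value, possibly copying it and creating new cuts. All of
this has been paid for in advance, because every occurrence of a variable is
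charged for the value it stands for.
\item It discards the cut itself, and the cost drops.
\end{enumerate}

\paragraph{Results.}
We prove both results of \cite{vanilla} at full strength. The simulations
(Theorem~\ref{th:sim}) hold for untyped terms, with the original step counts.
Strong normalization (Theorem~\ref{th:sn}) holds for open terms and for reduction
in all contexts, and it comes with an explicit bound on the length of reductions.

The main simplification concerns SN. Its proof consists of three elementary laws,
a substitution lemma, a context lemma, and one calculation. For the simulations
the gain is smaller, since the original proofs are routine. We keep Accattoli's
computations for root steps and shorten what surrounds them.

\paragraph{Relation to Earlier Work.}
Three ways of proving SN are relevant here.
\begin{enumerate}
\item \emph{The reducibility approach.} The only earlier proof that we know for
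the vanilla $\lambda$-calculus is the one in \cite{vanilla}, which adapts
\cite{exponentials} and goes back to Girard \cite{girard}. It first shows that
reduction is stable under substitution, that SN is stable under expansion of a
root cut, and that a structural equivalence on terms is a strong bisimulation. It
then develops elimination contexts, duality, candidates, and two notions of
reducible derivation, and ends with an adequacy theorem. We need none of these.

\item \emph{The translation approach.} One can map reductions to a calculus
already known to be SN. Esp\'irito Santo, Matthes, and Pinto \cite{cps} do so for
other intuitionistic sequent calculi, using continuations. Lengrand
\cite{lengrand} treats the call-by-value system LJQ by combining an encoding with
a path ordering. Likewise, the first simulation below reduces our problem to SN
for the typed VSC. Such arguments import a normalization theorem, whereas ours
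does not.

\item \emph{The monotone functional approach.} This is the one we follow. It is
due to Gandy \cite{gandy}. De Vrijer \cite{devrijer} refined it by pairing
functionals with numbers, and van de Pol and Schwichtenberg \cite{strict}
extended it to permutative conversions. The closest proof to ours is by Barrett,
Heijltjes, and McCusker \cite{fmc}, for the Functional Machine Calculus; like
them, we use monotone rather than strictly monotone functionals. Our clauses have
the shape of Moggi's monadic semantics \cite{moggi}, with costs as the effect, as
in the call-by-value cost analyses of Danner, Licata, and Ramyaa \cite{danner}
and of Kop and Vale \cite{kopvale}.
\end{enumerate}
The method is therefore an old one. Our contribution is an instance of it for
which vanilla substitution, with the cuts that it creates, satisfies an exact
equation. The shared syntax has precedents too. Gallier \cite{gallier} writes the
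left rule for implication as a $\mathsf{let}$ of an application, and Accattoli
and Guerrieri \cite{open} recast a sequent calculus with stoup as a fragment of
the VSC.

\paragraph{Proofs.}
We take only definitions from \cite{vanilla}, and no cited result is used in a
proof. Section~\ref{s:sn} is independent of Sects.~\ref{s:tovsc}
and~\ref{s:tovanilla}.

\section{The Value Substitution Calculus}
In this section, we recall the VSC and fix our conventions.

\paragraph{Terms and Contexts.}
The grammars are:
\[
\begin{array}{r@{\qquad}rcl}
\textsc{Terms} & t,s,u & ::= & x \mid \lambda x.t \mid ts \mid \es{s}{x}t\\
\textsc{Values} & v & ::= & x \mid \lambda x.t\\
\textsc{Substitution contexts} & L & ::= & \hole \mid \es{s}{x}L
\end{array}
\]
The \emph{explicit substitution} $\es{s}{x}t$ binds $x$ in $t$, and we call $s$
its \emph{content}. A context $C$ is a term with one hole $\hole$, and $C\pl{t}$
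is the result of plugging $t$ into the hole, possibly capturing variables.
Ordinary capture-avoiding substitution is written $\sub{v}{x}t$, and $|t|$ is the
number of constructors of $t$.

\paragraph{Rewriting Rules.}
The relations $\to_\dB$ and $\to_\vs$ are the closures under all contexts of
\[
L\pl{\lambda x.t}\,s \;\mapsto_\dB\; L\pl{\es{s}{x}t},
\qquad\quad
\es{L\pl{v}}{x}t \;\mapsto_\vs\; L\pl{\sub{v}{x}t},
\]
and $\to_\VSC$ is their union. Terms are taken up to renaming of bound variables.
Whenever a rule extends the scope of $L$, here or below, the variables bound by
$L$ are chosen fresh.

\section{The Vanilla $\lambda$-Calculus}
In this section, we present Accattoli's calculus inside the syntax of the VSC.

\paragraph{Vanilla Terms.}
Besides variables and abstractions, the terms of \cite{vanilla} have two
constructors, \emph{cut} and \emph{subtraction}. His translation to the VSC maps
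them to $\es{s}{x}t$ and $\es{ys}{x}t$, respectively. No vanilla term is mapped
to an application, so the translation is injective, and we adopt it as our
notation:
\[
\begin{array}{r@{\qquad}rcl}
\textsc{Terms} & t,s,u & ::= & x \mid \lambda x.t \mid \es{q}{x}t\\
\textsc{Expressions} & q,r & ::= & t \mid yt\\
\textsc{Left contexts} & L & ::= & \hole \mid \es{q}{x}L\\
\textsc{Contexts} & C & ::= & \hole \mid \lambda x.C \mid \es{q}{x}C
   \mid \es{C}{x}t \mid \es{yC}{x}t
\end{array}
\]
Thus $\es{q}{x}t$ is a cut if $q$ is a term, and a subtraction if $q$ is a
\emph{call} $ys$. The head $y$ of a call is a \emph{left occurrence} of $y$.
Values are again variables and abstractions. By the grammar, each vanilla term is
$L\pl{v}$ for exactly one choice of $L$ and $v$.

\paragraph{Types.}
Formulas are given by $A,B,D ::= X \mid A\imp B$, with $X$ atomic. The typing
rules are:
\[
\begin{array}{c@{\qquad}c}
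\dfrac{}{\Gamma,x{:}A\vdash x:A}
&
\dfrac{\Gamma,x{:}A\vdash t:B}{\Gamma\vdash\lambda x.t:A\imp B}
\\[14pt]
\dfrac{\Gamma\vdash s:A\qquad\Gamma,x{:}A\vdash t:B}{\Gamma\vdash\es{s}{x}t:B}
&
\dfrac{\Gamma\vdash s:A\qquad\Gamma,x{:}B\vdash t:D}
      {\Gamma\cup y{:}A\imp B\vdash\es{ys}{x}t:D}
\end{array}
\]
In the last rule, $\Gamma$ either does not declare $y$ or already gives it the
type $A\imp B$.

\paragraph{Cut Elimination.}
Replacing the head of a call by an abstraction would leave the grammar. The
\emph{vanilla substitution} $\vsub{v}{x}q$ is therefore defined by the same
recursion as $\sub{v}{x}q$, with one exceptional clause:
\begin{equation}\label{eq:exc}
\vsub{\lambda y.u}{x}(xs) \;:=\; \es{\vsub{\lambda y.u}{x}s}{y}u .
\end{equation}
It maps terms to terms and expressions to expressions. In particular,
substituting $\lambda y.u$ for $x$ turns the subtraction $\es{xs}{z}t$ into two
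cuts $\es{\es{s'}{y}u}{z}t'$, where $s'$ and $t'$ are the results of the
substitution on $s$ and $t$. This is the definition in \cite{vanilla}. Cut
elimination $\to_\cut$ is the closure under vanilla contexts of
\[
\es{L\pl{v}}{x}t \;\mapsto_\cut\; L\pl{\vsub{v}{x}t}.
\]
The step is a \emph{renaming} step if $v$ is a variable. Since all terms have the
form $L\pl{v}$, every cut is a redex, and $\es{u}{z}z\to_\cut u$ for every
term~$u$.

\section{The VSC Simulates the Vanilla $\lambda$-Calculus}\label{s:tovsc}
In this direction the translation is now the inclusion. Vanilla values, left
contexts, and contexts are special cases of VSC values, substitution contexts,
and contexts. It remains to compare the two substitutions.

\begin{lemma}[Comparing substitutions]\label{l:compare}
Let $v$ be a vanilla value and $q$ an expression. Then
$\sub{v}{x}q\to_\dB^*\vsub{v}{x}q$. The two sides are equal if $v$ is a variable,
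or if $x$ has no free left occurrence in $q$.
\end{lemma}
\begin{proof}
By induction on $q$. The two recursions differ only at \eqref{eq:exc}, where
$v=\lambda y.u$ and the induction hypothesis gives
\[
\sub{v}{x}(xs)=(\lambda y.u)\,\sub{v}{x}s
\;\to_\dB^*\;(\lambda y.u)\,\vsub{v}{x}s
\;\to_\dB\;\es{\vsub{v}{x}s}{y}u .
\]
Under either of the additional hypotheses, clause \eqref{eq:exc} is never
used.\qed
\end{proof}

\begin{proposition}[From vanilla to the VSC]\label{p:tovsc}
Let $t$ be a vanilla term.
\begin{enumerate}
\item If $t\to_\cut s$ then $t\to_\vs\to_\dB^* s$.
\item If $t$ is cut-free then it is $\to_\VSC$-normal.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first point, Lemma~\ref{l:compare} gives
\[
C\pl{\es{L\pl{v}}{x}u}\;\to_\vs\;C\pl{L\pl{\sub{v}{x}u}}
\;\to_\dB^*\;C\pl{L\pl{\vsub{v}{x}u}}.
\]
For the second, every application in $t$ has a variable on its left, so there is
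no $\dB$-redex. Every content is an application, so there is no $\vs$-redex.\qed
\end{proof}

\section{The Vanilla $\lambda$-Calculus Simulates the VSC}\label{s:tovanilla}
In this section, we use the equality case of Lemma~\ref{l:compare} to obtain the
converse simulation. The translation of VSC terms in \cite{vanilla} is:
\[
\begin{array}{c}
\tr{x}:=x,\qquad \tr{\lambda x.t}:=\lambda x.\tr{t},\qquad
\tr{\es{s}{x}t}:=\es{\tr{s}}{x}\tr{t},\\[5pt]
\tr{ts}:=\es{\tr{t}}{y}\es{y\tr{s}}{z}z\qquad(y,z\text{ fresh}).
\end{array}
\]
It only expands each application into a fixed template. The template has no free
variables of its own, contains each of its two arguments once, and captures none
of their variables. Hence the translation commutes with ordinary substitution
and, setting $\tr{\hole}:=\hole$, with plugging. It maps values to values,
substitution contexts to left contexts, and contexts to vanilla contexts.

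Moreover, every left occurrence in $\tr{t}$ is bound by its own template. So
Lemma~\ref{l:compare} yields
\begin{equation}\label{eq:macro}
\vsub{\tr{v}}{x}\tr{t}\;=\;\sub{\tr{v}}{x}\tr{t}\;=\;\tr{\sub{v}{x}t}.
\end{equation}

\begin{proposition}[From the VSC to vanilla]\label{p:tovanilla}
Let $t$ be a VSC term.
\begin{enumerate}
\item If $t\to_\vs s$ then $\tr{t}\to_\cut\tr{s}$.
\item If $t\to_\dB s$ then $\tr{t}\to_\cut\to_\cut\tr{s}$.
\item If $t$ is $\to_\VSC$-normal then $\tr{t}$ reduces to a cut-free term in at
most $|t|$ renaming steps.
\end{enumerate}
\end{proposition}
\begin{proof}
The translation commutes with plugging, so in the first two points it is enough
to consider root steps.
\begin{enumerate}
\item By \eqref{eq:macro},
$\es{\tr{L}\pl{\tr{v}}}{x}\tr{u}\to_\cut\tr{L}\pl{\vsub{\tr{v}}{x}\tr{u}}
=\tr{L\pl{\sub{v}{x}u}}$.

\item The redex $L\pl{\lambda x.u}\,u'$ translates to the first term below. As
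$y$ does not occur in $\tr{u'}$,
\begin{align*}
\es{\tr{L}\pl{\lambda x.\tr{u}}}{y}\es{y\tr{u'}}{z}z
&\;\to_\cut\;\tr{L}\pl{\es{\es{\tr{u'}}{x}\tr{u}}{z}z}\\
&\;\to_\cut\;\tr{L}\pl{\es{\tr{u'}}{x}\tr{u}}\;=\;\tr{L\pl{\es{u'}{x}u}}.
\end{align*}

\item An \emph{answer} is a term of the form $L\pl{\lambda x.u}$. Say that a
vanilla term is \emph{tame} if none of its cuts has an answer as its content. The
term $\tr{t}$ has one cut, of content $\tr{s}$, for each sub-term $\es{s}{x}u$ or
$su$ of $t$. Since $t$ is normal, $s$ is not an answer. Neither is $\tr{s}$,
because the template ends in a variable. So $\tr{t}$ is tame and has $k\le|t|$
cuts.

Every step from a tame term is a renaming step
\[
C\pl{\es{L\pl{y}}{x}u}\;\to_\cut\;C\pl{L\pl{\sub{y}{x}u}},
\]
which lowers the number of cuts by exactly one. It changes the contents of the
other cuts at most by renaming a variable or by replacing the redex with its
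reduct. Neither change creates an answer, since the redex and the reduct are each
an answer exactly when $u$ is. Thus tameness is preserved, and $k$ steps lead to
a cut-free term.\qed
\end{enumerate}
\end{proof}

\begin{theorem}[Termination-preserving simulations]\label{th:sim}
\begin{enumerate}
\item If $t\to_\cut^* s$ then $t\to_\VSC^* s$. If moreover $s$ is cut-free then
it is $\to_\VSC$-normal.
\item If $t\to_\VSC^* s$ then $\tr{t}\to_\cut^*\tr{s}$. If moreover $s$ is
$\to_\VSC$-normal then $\tr{t}$ reduces to a cut-free term.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Proposition~\ref{p:tovsc}, respectively Proposition~\ref{p:tovanilla}, to
each step of the reduction and then to $s$.\qed
\end{proof}

\section{Strong Normalization}\label{s:sn}
In this section, we define a natural number for every typed vanilla term and show
that each cut elimination step decreases it.

\paragraph{Annotated Terms.}
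From now on every variable carries a formula, which renaming of bound variables
respects. Expressions are typed as follows:
\[
\dfrac{}{x^A:A}\qquad
\dfrac{t:B}{\lambda x^A.t:A\imp B}\qquad
\dfrac{s:A}{y^{A\imp B}s:B}\qquad
\dfrac{q:A\qquad t:B}{\es{q}{x^A}t:B}
\]
A derivation of $\Gamma\vdash t:A$ annotates $t$ in such a way that $t:A$. Free
variables take their formula from $\Gamma$, and bound ones from the premise of
the rule that binds them. Reduction ignores annotations, so it suffices to bound
the reductions of annotated terms.

\paragraph{Domains.}
For every formula $A$ we define two ordered sets, $V_A$ for values and $T_A$ for
expressions:
\[
V_X:=\{0_X\},\qquad
V_{A\imp B}:=\{f:V_A\to T_B\mid f\text{ monotone}\},\qquad
T_A:=\mathbb{N}\times V_A .
\]
Pairs are ordered componentwise, functions pointwise, and monotone means
non-decreasing. The first component of a pair is its \emph{cost}. Each $V_A$ has
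a default element $0_A$, where $0_{A\imp B}$ is the constant function
$d\mapsto(0,0_B)$. The \emph{weight} $\wt(f)$ of $f\in V_{A\imp B}$ is the cost
of $f(0_A)$, and $\wt(0_X):=0$. Weights account for reduction under abstractions.

For $a\in V_A$, $f\in V_{A\imp B}$, and $m,k\in\mathbb{N}$, we set
\[
\begin{array}{c}
(m,a)+k:=(m+k,\,a),\qquad\quad f+k:=(d\mapsto f(d)+k),\\[5pt]
\ret(a):=(\wt(a),\,a),\qquad\quad (m,a)\star f:=f(a)+(m+1).
\end{array}
\]
The operation $\star:T_A\times V_{A\imp B}\to T_B$ is the sequencing mentioned in
the introduction.

\begin{lemma}[Laws]\label{l:laws}
Let $p\in T_A$, $f\in V_{A\imp B}$, and $g\in V_{B\imp D}$.
\begin{enumerate}
\item \emph{Monotonicity}: $\ret$ and $\star$ are monotone in all their
arguments.
\item \emph{Shift}: $(p+1)\star f=(p\star f)+1=p\star(f+1)$, and
$\ret(f+1)\ge\ret(f)+1$.
\item \emph{Associativity}:
$(p\star f)\star g=p\star(d\mapsto f(d)\star g)$.
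\end{enumerate}
\end{lemma}
\begin{proof}
For the first point, $\wt$ is monotone, and if $a\le a'$ and $f\le f'$ then
$f(a)\le f(a')\le f'(a')$. For the others, let $p=(m,a)$ and $f(a)=(n,b)$. The
three members of the shift equation equal $(m+n+2,b)$, and
$\ret(f+1)=(\wt(f)+1,f+1)\ge(\wt(f)+1,f)$. Both sides of associativity equal
$g(b)+(m+n+2)$.\qed
\end{proof}

\paragraph{The Interpretation.}
An \emph{environment} $\rho$ maps every variable $x^A$ to an element of $V_A$.
Environments are ordered pointwise, and $\rho[x\mapsto d]$ is $\rho$ updated
at~$x$.

\begin{definition}[Interpretation]\label{d:sem}
For $q:A$, the element $\sem{q}_\rho\in T_A$ is given by
\[
\begin{array}{rcl@{\qquad\quad}rcl}
\sem{x}_\rho &:=& \ret(\rho(x)), &
\sem{ys}_\rho &:=& \sem{s}_\rho\star\rho(y),\\[4pt]
\sem{\lambda x.t}_\rho &:=& \ret(\sem{x.t}_\rho), &
\sem{\es{q}{x}t}_\rho &:=& \sem{q}_\rho\star\sem{x.t}_\rho,
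\end{array}
\]
where $\sem{x.t}_\rho$ abbreviates the function
$d\mapsto\sem{t}_{\rho[x\mapsto d]}$.
\end{definition}

By induction on $q$ and the monotonicity law, $\sem{q}_\rho$ is defined and
monotone in~$\rho$. In particular, the functions $\sem{x.t}_\rho$ are monotone,
as the clauses require. The same induction shows that $\sem{q}_\rho$ depends only
on the values of $\rho$ on the free variables of~$q$.

For a value $v$, define $v_\rho$ by $x_\rho:=\rho(x)$ and
$(\lambda x.t)_\rho:=\sem{x.t}_\rho$, so that $\sem{v}_\rho=\ret(v_\rho)$. The
next lemma says that the copies and the new cuts produced by a substitution have
already been counted.

\begin{lemma}[Substitution is exact]\label{l:subst}
Let $q:B$, and let $v$ be a value of the same type as $x$. Then
$\vsub{v}{x}q:B$ and $\sem{\vsub{v}{x}q}_\rho=\sem{q}_{\rho[x\mapsto v_\rho]}$
for all $\rho$.
\end{lemma}
\begin{proof}
By induction on $q$. Write $q'$ for $\vsub{v}{x}q$ and $\sigma$ for
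$\rho[x\mapsto v_\rho]$. Cases:
\begin{itemize}
\item \emph{Variable.} We have $\sem{x'}_\rho=\ret(v_\rho)=\sem{x}_\sigma$. The
other variables are unchanged, and $\rho$ and $\sigma$ agree on them.

\item \emph{Binder}, that is, $q=\lambda z.t$ or $q=\es{r}{z}t$, with $z\ne x$
not free in $v$. Then $q'=\lambda z.t'$ or $q'=\es{r'}{z}t'$. Since
$v_{\rho[z\mapsto d]}=v_\rho$ for all $d$, the induction hypothesis gives
$\sem{z.t'}_\rho=\sem{z.t}_\sigma$. It also gives $\sem{r'}_\rho=\sem{r}_\sigma$
and the preservation of types, and the claim follows.

\item \emph{Ordinary call}, that is, $q=ys$ where $y\ne x$ or $v$ is a variable.
Then $q'=y's'$, where $y'$ is a variable of the same type as $y$ and
$\rho(y')=\sigma(y)$. So
$\sem{q'}_\rho=\sem{s'}_\rho\star\rho(y')=\sem{s}_\sigma\star\sigma(y)
=\sem{q}_\sigma$.

\item \emph{Exceptional call}, that is, $q=xs$ and $v=\lambda y.u$, with $x$ and
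$v$ of type $A\imp B$. Then $y$ and $s'$ have type $A$ and $u:B$. So
$q'=\es{s'}{y}u$ has type $B$, and
\[
\sem{q'}_\rho=\sem{s'}_\rho\star\sem{y.u}_\rho
=\sem{s}_\sigma\star\sigma(x)=\sem{q}_\sigma,
\]
because $\sigma(x)=v_\rho=\sem{y.u}_\rho$.\qed
\end{itemize}
\end{proof}

\paragraph{Decrease.}
Write $q\succ r$ if $q$ and $r$ have the same type and
$\sem{q}_\rho\ge\sem{r}_\rho+1$ for all $\rho$. In words, the cost drops and the
second component does not grow.

\begin{lemma}[Decrease in context]\label{l:ctx}
If $t\succ u$ and $C\pl{t}$ is typed, then $C\pl{t}\succ C\pl{u}$.
\end{lemma}
\begin{proof}
By induction on $C$, it is enough to add one constructor at a time. Note that
$t\succ u$ implies $\sem{x.t}_\rho\ge\sem{x.u}_\rho+1$. By monotonicity and shift
for $\ret$, we obtain $\lambda x.t\succ\lambda x.u$. The same two laws for
$\star$ give $\es{q}{x}t\succ\es{q}{x}u$ and $yt\succ yu$, and they give
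$\es{q}{x}s\succ\es{r}{x}s$ whenever $q\succ r$.\qed
\end{proof}

\begin{proposition}[Cut elimination decreases]\label{p:decrease}
If $t:A$ and $t\to_\cut s$ then $t\succ s$. In particular, $s:A$.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:ctx}, it is enough to treat a root step
$\es{L\pl{v}}{x}u\mapsto_\cut L\pl{\vsub{v}{x}u}$.

First we move $L$ out of the cut. If $z$ is not free in $u$, associativity gives
\begin{align*}
\sem{\es{\es{q}{z}u'}{x}u}_\rho
&=(\sem{q}_\rho\star\sem{z.u'}_\rho)\star\sem{x.u}_\rho\\
&=\sem{q}_\rho\star
  \bigl(d\mapsto\sem{u'}_{\rho[z\mapsto d]}\star\sem{x.u}_\rho\bigr)
 \;=\;\sem{\es{q}{z}\es{u'}{x}u}_\rho ,
\end{align*}
and the last term has the type of the first. By induction on $L$, the terms
$\es{L\pl{v}}{x}u$ and $L\pl{\es{v}{x}u}$ thus have the same type, and the same
interpretation in every environment.

Next we fire the cut. By Lemma~\ref{l:subst}, for all $\rho$,
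\begin{align*}
\sem{\es{v}{x}u}_\rho=\ret(v_\rho)\star\sem{x.u}_\rho
&=\sem{u}_{\rho[x\mapsto v_\rho]}+(\wt(v_\rho)+1)\\
&=\sem{\vsub{v}{x}u}_\rho+(\wt(v_\rho)+1).
\end{align*}
So $\es{v}{x}u\succ\vsub{v}{x}u$, and Lemma~\ref{l:ctx} gives
$L\pl{\es{v}{x}u}\succ L\pl{\vsub{v}{x}u}$.\qed
\end{proof}

For an annotated term $t:A$, let $\#t$ be the cost of $\sem{t}_{\rho_0}$, where
$\rho_0(x^B):=0_B$.

\begin{theorem}[Strong normalization, with a bound]\label{th:sn}
Let $\Gamma\vdash t:A$, and annotate $t$ according to a derivation of this
judgement. Then every $\to_\cut$-reduction from $t$ has at most $\#t$ steps. In
particular, $t$ is strongly normalizing.
\end{theorem}
\begin{proof}
By Proposition~\ref{p:decrease}, a reduction $t\to_\cut t_1\to_\cut
t_2\to_\cut\cdots$ consists of typed terms, and $\#t>\#t_1>\#t_2>\cdots$ in
$\mathbb{N}$.\qed
\end{proof}

\paragraph{An Example of Duplication.}
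The value $v:=\lambda y^X.\es{y}{z}z$ contains one cut and has weight $1$. Let
$w$ be a variable of type $(X\imp X)\imp X$. The step
\[
\es{v}{x}\es{wx}{z_1}\es{wx}{z_2}z_2\;\to_\cut\;\es{wv}{z_1}\es{wv}{z_2}z_2
\]
copies the cut of $v$, and yet the measure falls from $8$ to $6$. Both
occurrences of $x$ had already been charged the weight of $v$. Eliminating the
two copies then brings the measure to $5$ and to $4$.

\section{Conclusions}
We reproved the simulation and normalization results for the vanilla
$\lambda$-calculus. Both depend on how one reads the exceptional clause
\eqref{eq:exc} of its substitution:
\begin{enumerate}
\item \emph{In the syntax of the VSC}, the clause is one $\dB$-step. This gives
the simulations.
\item \emph{In the cost model}, the clause is an equality, because calls and cuts
are the same operation $\star$. This gives strong normalization.
\end{enumerate}

\paragraph{Future Work.}
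The bound $\#t$ is not tight, since it also charges for subtractions that never
become cuts, as in the example above. It would be interesting to refine it to the
exact length of the longest reduction, as de Vrijer \cite{devrijer} did for the
$\lambda$-calculus.

\end{document}
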